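\documentclass{elsart1p}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Does the magnetized linear sigma model with quarks have a phase transition at all?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a magnetic background cannot turn the chiral crossover of the two-flavor linear sigma model with quarks into a phase transition at zero chemical potential. The model is regularized on a lattice, and all quark and meson fluctuations are kept, for any $N_c$. Its partition function has no zeros for $\re h>0$, where $h$ is the explicit symmetry-breaking field. Hence the chiral susceptibility and the condensate obey $|\chi|\le\Sigma/h$ at every temperature, magnetic field and cutoff. For naive and overlap quarks, the infinite-volume pressure at $h>0$ is analytic in the temperature and the couplings, and infinitely differentiable in the magnetic field.
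\end{abstract}

\end{frontmatter}

Noncentral heavy ion collisions, and possibly the early universe, expose hot quark matter to magnetic fields of hadronic strength. In quantum chromodynamics (QCD) a large enough field changes the character of the thermal transition. Lattice simulations find a crossover at $eB=4$~GeV$^2$ and a first-order transition at $eB=9$~GeV$^2$ \cite{DElia}, as anticipated in Refs.~\cite{CY,Endrodi}.

Can the dynamics of quarks and chiral mesons alone produce such a change? Fraga and Mizher \cite{FM} proposed that it can. In a one-loop treatment of the linear sigma model with quarks (LSM$_q$) they found a first-order transition already for $eB\sim6m_\pi^2$. We show below that, when the functional integral of this model is treated exactly, the answer is no. With explicit chiral symmetry breaking there is neither a first-order line nor a critical end point, whatever the field.

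The question has so far been studied within approximations, with conflicting results. The quark vacuum term, absent from Ref.~\cite{FM}, is known to soften the transition \cite{SFNRS,AK}, and functional renormalization group studies give a crossover \cite{Skokov,AT}. Ref.~\cite{Skokov} also argues against a chiral end point from QCD inequalities at large $N_c$. On the other hand, a critical point appears in a nonrenormalized version of the model \cite{RTG}, and a recent calculation beyond mean field reports one near $eB=3$~GeV$^2$ \cite{LLL}.

Our approach is that of Lee and Yang \cite{LY,LS}. Their theorem was extended to purely bosonic $O(N)$ models with $N\ge4$ only very recently, by Liu \cite{Liu} and Sun \cite{Sun}. For fermions it is known in lattice gauge theories at infinite coupling \cite{SS}, and for a class of Hamiltonians that includes Hubbard models \cite{Rayudu}. To our knowledge, none of these results covers quarks coupled to propagating $O(4)$ mesons. We take Lemma~1 below, and the treatment of the meson hopping term, from Refs.~\cite{Liu,Sun}. The new ingredients are the inclusion of the quark determinant, whose positivity is never assumed, and the control of the dependence on $T$ and $B$. For the latter we adapt the strategy of Lebowitz and Penrose \cite{LP}, who combined the Lee--Yang theorem with an expansion at large $h$.

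\medskip

To define the LSM$_q$ nonperturbatively, we place the chiral field $\phi_x=(\sigma_x,\vec\pi_x)\in\mathbb R^4$ on the lattice $\Lambda=\{1,\dots,L\}^3\times\mathbb Z_{N_\tau}$, with $N_\tau\ge3$ and unit spatial spacing. The partition function is
\begin{equation}
Z(h)=\int\prod_x d^4\phi_x\;e^{-S+h\sum_x\sigma_x}\,\det(D+g\Phi J),\qquad
\Phi_x=\sigma_x+i\gamma_5\,\vec\tau\cdot\vec\pi_x ,
\label{Z}
\end{equation}
\begin{equation}
S=\sum_{b=\langle xy\rangle}\frac{\kappa_b}{2}\,|\phi_x-R_b\phi_y|^2+\sum_x\frac\lambda4\,(|\phi_x|^2-v^2)^2 .
\label{S}
\end{equation}
Here $\lambda,g>0$, $v^2$ is real, and $\kappa_b=\kappa_\mu>0$ on bonds in direction $\mu$. There are $d=8N_c$ quark components per site. The matrices $D$ and $J$ specify the lattice quarks. We require that they commute, have no common null vector, and satisfy
\begin{equation}
\re\langle J\psi,D\psi\rangle\ge0\ \ \text{for all }\psi,\qquad
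\gamma_5D\gamma_5=D^\dagger,\qquad \gamma_5J\gamma_5=J^\dagger .
\label{H}
\end{equation}

The magnetic background $\vec B=B\hat z$ enters through the links. The matrix $R_b$ rotates $(\pi_1,\pi_2)$ by the angle $e\int_bA$, and the quark links carry the corresponding phases for charges $2e/3$ and $-e/3$. Temporal quark links carry the phase $\pi/N_\tau+\vartheta_a$ for color $a$. This imposes antiperiodicity and allows a constant Polyakov-loop background. Let $\nabla_\mu$ and $\Delta_\mu$ be the symmetric first and second covariant differences, and let $\xi_\mu>0$. We have two discretizations in mind.

\emph{Naive quarks.} Take $J=1$ and $D=\sum_\mu\xi_\mu\gamma_\mu\nabla_\mu$, restricted to $\Lambda$. Since $D$ is anti-Hermitian and anticommutes with $\gamma_5$, (\ref{H}) holds.

\emph{Overlap quarks} \cite{overlap}, which describe two flavors without doublers. On $\mathbb Z^3\times\mathbb Z_{N_\tau}$ set
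\[
X=\sum_\mu\xi_\mu\bigl(\gamma_\mu\nabla_\mu-\tfrac12\Delta_\mu\bigr)-1,\qquad U=X(X^\dagger X)^{-1/2}.
\]
As usual, $X^\dagger X$ must be bounded away from zero. This holds near $\xi_\mu=1$, $B=0$ \cite{HJL}. Let $U_\Lambda$ be the restriction of $U$ to $\Lambda$, and take $D=1+U_\Lambda$, $J=(1-U_\Lambda)/2$. Then $D+2J=2$, $\gamma_5U\gamma_5=U^\dagger$, and $2\re\langle J\psi,D\psi\rangle=\|\psi\|^2-\|U_\Lambda\psi\|^2\ge0$, so all requirements are met.

We collect the couplings in $\theta=(\kappa_\mu,\xi_\mu,\lambda,v^2,g,\vartheta_a)$. The temperature is varied through the temporal spacing $a_\tau=1/(N_\tau T)$. This means that $\kappa_{1,2,3}=a_\tau$, $\kappa_4=\xi_4=1/a_\tau$, $\xi_{1,2,3}=1$, and that $\lambda$ and $h$ contain a factor $a_\tau$. We write
\[
f_\Lambda=|\Lambda|^{-1}\ln Z,\qquad \Sigma=\partial_hf_\Lambda,\qquad \chi=\partial_h\Sigma .
\]
Up to a normalization term, the pressure is $f_\Lambda/a_\tau$. The condensate is $\Sigma$ and the chiral susceptibility is $\chi$.

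\medskip

Our first result uses nothing about the background beyond (\ref{H}). It therefore holds also for periodic boxes, inhomogeneous magnetic fields and any fixed gluon field.

\medskip\noindent\textbf{Theorem 1.} \emph{$Z(h)$ is real for real $h$. In the half-plane $\re h>0$ it has no zeros, and $\re\Sigma\ge0$. Consequently, for $h>0$ and $k\ge1$,}
\begin{equation}
|\chi|\le\frac{\Sigma}{h},\qquad |\partial_h^k\Sigma|\le\frac{2\,k!\,\Sigma}{h^k}.
\label{bound}
\end{equation}

The proof regards the integrand as a function of $w=(w_0,\vec w)=(\sigma,i\vec\pi)$. Define
\[
q(w)=w_0^2-\vec w\cdot\vec w,\qquad \Box=\partial_0^2-\partial_{\vec w}^2,\qquad
\mathcal T=\{w\in\mathbb C^4:\ \re w_0>|\re\vec w|\}.
\]
Thus $q=|\phi|^2$ for physical fields, and $\mathcal T$ is the tube over the forward light cone. The following lemma is a case of Proposition~3.2 of Ref.~\cite{Liu}; see also Lemma~3 of Ref.~\cite{Sun}. For completeness we give a short proof which, like Liu's, examines the first zero to appear.

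\medskip\noindent\textbf{Lemma 1.} \emph{If a polynomial $P$ has no zeros in $\mathcal T$, neither has $e^{t\Box}P$ for $t\ge0$.}

\smallskip\noindent\emph{Proof.} Let $\mathcal S$ be the set of such polynomials with degree at most $m$ and coefficient norm one. It is compact by Hurwitz's theorem. Put $\hat e=(1,\vec0)$. Any $w\in\mathcal T$ is the image of $\hat e$ under a dilation by $q(\re w)^{1/2}$, a Lorentz transformation and an imaginary translation. These maps preserve $\mathcal T$, and they only rescale $\Box$. If the lemma fails, there is therefore a smallest $t_*>0$ such that $e^{t_*\Box}P(\hat e)=0$ for some $P\in\mathcal S$. Moreover, for every $P\in\mathcal S$ and $t\ge0$,
\begin{equation}
w\in\mathcal T,\quad e^{t\Box}P(w)=0\quad\Longrightarrow\quad q(\re w)\le t/t_* .
\label{touch}
\end{equation}

Take a $P$ that attains $t_*$ and set $G=e^{t\Box}P$. At $t=t_*$ and $\vec w=0$, all roots of $G$ in $w_0$ have real part at most $1$, and $w_0=1$ is a root of some multiplicity $k$. Factorizing in $w_0$ shows that $\re(\partial_0P/P)\ge0$ on $\mathcal T$. By the open mapping theorem, $\partial_0P$ either vanishes identically or has no zeros in $\mathcal T$. We may thus replace $P$ by a multiple of $\partial_0^{k-1}P$ and assume that the root is simple.

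This root extends to a holomorphic function $y(\vec w,t)$ near $(0,t_*)$. By (\ref{touch}), $(\re y)^2\le t/t_*+|\re\vec w|^2$ for real $t$, with equality at $(0,t_*)$. At that point it follows that $\partial_{\vec w}y=0$ and $\re\partial_ty=1/(2t_*)$. Varying $\vec w$ in imaginary directions gives $\re\partial_{\vec w}^2y\ge0$. Differentiating $G(y,\vec w)=0$ and using $\partial_tG=\Box G$, we find there
\[
\partial_ty=-\partial_{\vec w}^2y-\frac{\partial_0^2G}{\partial_0G}=-\partial_{\vec w}^2y-\sum_j\frac{2}{1-r_j},
\]
where the $r_j$ are the other roots. Since $\re r_j\le1$, this gives $\re\partial_ty\le0$, a contradiction. \hfill$\blacksquare$

\medskip\noindent\emph{Proof of Theorem 1.} The key observation is that the quark determinant has no zeros on the same tube. In the new variables $\Phi_x=w_{0,x}+\gamma_5\vec\tau\cdot\vec w_x$. Its Hermitian part has eigenvalues $\re w_{0,x}\pm|\re\vec w_x|$, which are positive for $w_x\in\mathcal T$. If $(D+g\Phi J)\psi=0$, then
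\[
0=\re\langle J\psi,D\psi\rangle+g\re\langle J\psi,\Phi J\psi\rangle .
\]
By (\ref{H}) this forces $J\psi=0$, hence $D\psi=0$ and $\psi=0$. So $\det(D+g\Phi J)$ is a polynomial without zeros in $\mathcal T^\Lambda$.

Next we bring the meson weight to the same form. If $q(w)$ is real for some $w\in\mathcal T$, then $\im w$ is Minkowski-orthogonal to the timelike vector $\re w$. In that case $q(w)=q(\re w)-q(\im w)>0$. Hence $1+cq$ has no zeros in $\mathcal T$ for $c\ge0$. Also $w_x+R_bw_y\in\mathcal T$ whenever $w_x,w_y\in\mathcal T$. By the parallelogram identity there are real numbers $a_x$ with
\[
e^{-S}\propto\prod_be^{\kappa_b|\phi_x+R_b\phi_y|^2/2}\prod_xe^{-\lambda|\phi_x|^4/4-a_x|\phi_x|^2}.
\]
Put $c_n=\sqrt{\lambda/2n}$ and $m_x=nc_n+a_x$, which is positive for large $n$. The polynomial
\[
P_n=\det(D+g\Phi J)\prod_b\Bigl[1+\frac{\kappa_b}{2n}\,q(w_x+R_bw_y)\Bigr]^n\prod_x\bigl[1+c_nq(w_x)\bigr]^n
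\]
has no zeros in $\mathcal T^\Lambda$. With general sources $(h_x,\vec\jmath_x)$, Gaussian integration gives
\begin{align}
Z_n&\equiv\int\prod_xd^4\phi_x\,e^{-m_x|\phi_x|^2+h_x\sigma_x+\vec\jmath_x\cdot\vec\pi_x}\,P_n\nonumber\\
&=\Bigl[\prod_x\frac{\pi^2}{m_x^2}\,e^{(h_x^2+\vec\jmath_x^{\,2})/4m_x}\,e^{\Box_x/4m_x}\Bigr]P_n\;\Big|_{w_x=(h_x,\,i\vec\jmath_x)/2m_x}.
\label{Zn}
\end{align}
Applying Lemma~1 at one site after another, we see that $Z_n\ne0$ on the convex domain where $\re h_x>|\im\vec\jmath_x|$ for all $x$.

For $u\ge0$ and $n\ge n_0$,
\[
(1+c_nu)^ne^{-nc_nu}\le\exp\Bigl[-\frac{\lambda u^2}{4(1+c_{n_0}u)}\Bigr],
\]
and the left side tends to $e^{-\lambda u^2/4}$. With $u=|\phi_x|^2$ and $n_0$ large, this bound decays faster than any prescribed Gaussian. By dominated convergence, $Z_n$ tends locally uniformly to a positive multiple of (\ref{Z}) with general sources. The limit is the Laplace transform of a nonzero function, so it does not vanish identically. By Hurwitz's theorem it has no zeros in the domain above.

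Now set $h_x=h$ and $\vec\jmath_x=0$. By (\ref{Zn}), $Z_n$ is $e^{ch^2}$, with $c>0$, times a polynomial without zeros in $\re h>0$. Thus $\re(Z_n'/Z_n)>0$ there, and $\re\Sigma\ge0$ follows in the limit.

Finally, for real fields (\ref{H}) gives
\[
\overline{\det(D+g\Phi J)}=\det(D+gJ\Phi^\dagger)=\det(D+g\Phi^\dagger J).
\]
For the last step, replace $D$ by $D+\epsilon J$, which is invertible and commutes with $J$, use $\det(1+AA')=\det(1+A'A)$, and let $\epsilon\downarrow0$. Since $\Phi^\dagger$ is $\Phi$ with $\vec\pi\to-\vec\pi$, and $S$ is even in $\vec\pi$, $Z$ is real for real $h$. The two bounds (\ref{bound}) are the Schwarz--Pick and Carath\'eodory inequalities for a function with nonnegative real part. \hfill$\blacksquare$

\medskip

At a critical end point $\chi$ would diverge while $\Sigma$ stayed finite, which (\ref{bound}) forbids. For naive quarks, the symmetry rotating $\sigma$ into $\pi_3$ survives the field and identifies $\Sigma/h$ with the neutral pion susceptibility. The scalar susceptibility can therefore never exceed it.

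The bounds contain neither the volume nor the cutoff, so they survive every limit in which a pressure exists. Consider any sequence of models (\ref{Z}), in which the volume, the cutoff, $N_c$ and the bare couplings may all vary. Let
\[
p_n(h,T,B)=\alpha_n\ln|Z^{(n)}(\zeta_nh)|+\beta_n,
\]
where $\alpha_n,\zeta_n>0$ and $\beta_n\in\mathbb R$ do not depend on $h$. These constants and the couplings may depend on $T$ and $B$ in any way.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that $p_n\to p$ for $h$ in an open interval $I\subset(0,\infty)$ and $(T,B)$ in an open set. Then $p$ extends analytically to $\re h>0$, and $\partial_hp$ obeys (\ref{bound}). If $p$ is continuous in $(T,B)$ for each $h\in I$, then the condensate $\partial_hp$ and all its $h$-derivatives are jointly continuous in $(h,T,B)$.}

\smallskip\noindent\emph{Proof.} The functions $\Sigma_n=\partial_hp_n$ have nonnegative real part on $\re h>0$ and are real on the positive axis. By (\ref{bound}), $h\Sigma_n(h)$ is nondecreasing. For $h_1<h_2$ in $I$ this gives
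\[
0\le h_1\ln(h_2/h_1)\,\Sigma_n(h_1)\le p_n(h_2)-p_n(h_1).
\]
So $\Sigma_n(h_1)$ is bounded. By the Schwarz lemma, $\Sigma_n$ is then bounded on compact subsets of the half-plane. Any two limit points of this normal family have the same integral over every subinterval of $I$, so they coincide. This proves the first claim. For the second, apply the same argument to $p(\,\cdot\,,T_j,B_j)$ with $(T_j,B_j)\to(T,B)$. \hfill$\blacksquare$

\medskip

At a first-order chiral transition the pressure is continuous and the condensate jumps, so Theorem~2 excludes it. It does not yet exclude latent heat, or singularities that leave the condensate continuous. At fixed cutoff we can rule these out as well, and also prove that the limit exists. For naive quarks let $\mathcal O$ be the set of all $(\theta,B)$. For overlap quarks let it be any open set on which $X^\dagger X$ is locally uniformly bounded away from zero.

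\medskip\noindent\textbf{Theorem 3.} \emph{Fix $N_\tau$ and $N_c$. For $h>0$ and $(\theta,B)\in\mathcal O$ one has $Z>0$. As $L\to\infty$, $f_\Lambda$ converges locally uniformly with all its derivatives. The limit is $C^\infty$ in $(h,\theta,B)$, and real-analytic in $(h,\theta)$ at fixed $B$.}

\smallskip\noindent\emph{Proof.} Fix $(\theta_0,B_0)\in\mathcal O$. We first work near one large value $h_0$, and then use Theorem~1 to reach every $h>0$. All constants and neighborhoods below are independent of $L$.

\smallskip\noindent\emph{Step 1: an interpolation.} We introduce a complex hopping parameter $z$, with $z=1$ the physical value. Replace $\kappa_b$ by $z\kappa_b$. For naive quarks replace $D$ by $zD$. For overlap quarks let $H=\gamma_5X$, so that $H^2=X^\dagger X$ for real $\theta$. Fix $\beta$ above $\|H^2\|$ near $(\theta_0,B_0)$, and replace $U$ by
\[
U(z)=z\,\beta^{-1/2}X\,\bigl[1-z(1-H^2/\beta)\bigr]^{-1/2}.
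\]
The power series in $z$ converges in a disc of radius larger than one, uniformly for complex $\theta$ near $\theta_0$ and real $B$ near $B_0$. For real $\theta$ and $|z|\le1$ we have $\|U(z)\|\le1$, because $|1-z(1-t)|\ge t$ for $0<t\le1$. In both cases $D(0)$ and $J(0)$ are multiples of the identity.

Let $s$ be large, $h_0=\lambda_0s(s^2-v_0^2)$, $\phi_x=s\hat e+\delta_x$ and $M=gs$. Then
\[
D+g\Phi J=[1+\Phi(\delta)C]\,(D+MJ),\qquad C=gJ(D+MJ)^{-1}.
\]
We can write $D+MJ=c_M(1-E)$. For naive quarks $c_M=M$ and $E=-D(z)/M$. For overlap quarks $c_M=1+M/2$ and $E=\frac{M-2}{M+2}U_\Lambda(z)$.

For $\theta=\theta_0$, $|z|\le1$ and large $s$, the norm $\|E\|$ stays below a constant smaller than one, and $\|C\|\le2/s$. For naive quarks this follows from the Neumann series. For overlap quarks it follows from $M\|J\psi\|^2\le\re\langle J\psi,(D+MJ)\psi\rangle$. Once $s\ge8$ is fixed, norm continuity gives $\rho\in(1,2]$ and $r<1$ such that
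\begin{equation}
\|E\|\le r,\qquad\|C\|\le\tfrac12
\label{norms}
\end{equation}
for $|z|\le\rho$, complex $\theta$ near $\theta_0$ and real $B$ near $B_0$.

Let $d\nu=\mathcal N^{-1}e^{-\lambda(|\phi|^2-v^2)^2/4+h\sigma}d^4\phi$, with $\int d\nu=1$. Since $R_b\hat e=\hat e$, each bond contributes a factor $1+u_b$, with $u_b=e^{-z\kappa_b|\delta_x-R_b\delta_y|^2/2}-1$. Let $\bar\kappa$ be four times the largest $\kappa_\mu$ at $\theta_0$. The inequality $e^t-1\le\epsilon e^{t/\epsilon}$, valid for $t\ge0$ and $0<\epsilon\le1$, gives
\begin{equation}
|u_b|\le\epsilon\,e^{\bar\kappa(|\delta_x|^2+|\delta_y|^2)/\epsilon}.
\label{bond}
\end{equation}
We choose $\epsilon$ so small that
\begin{equation}
\sum_{\ell\ge1}(64\epsilon)^\ell\,2^{(d+2)(\ell+1)}\le\tfrac14 .
\label{eps}
\end{equation}

At $(h_0,\theta_0)$ the density of $\nu$ in the variable $\eta=s\delta$ is proportional to
\[
\exp\Bigl[-\tfrac\lambda4\bigl(2\eta_0+|\eta|^2/s^2\bigr)^2-\tfrac\lambda2\bigl(1-v^2/s^2\bigr)|\eta|^2\Bigr].
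\]
As $s\to\infty$ it tends to a Gaussian and is dominated by $e^{-\lambda|\eta|^2/4}$. We may therefore fix $s$ so large that
\begin{equation}
\int\bigl[(1+|\delta|)^d-1\bigr]\,|d\nu|<\tfrac14,\qquad
\int(2+2|\delta|)^d\,e^{8\bar\kappa|\delta|^2/\epsilon}\,|d\nu|<2^{d+1}.
\label{moments}
\end{equation}
These strict inequalities persist for complex $(h,\theta)$ near $(h_0,\theta_0)$.

\smallskip\noindent\emph{Step 2: no zeros at large $h$.} For $V\subset\Lambda$ and $d\times d$ matrices $Y=(Y_y)_{y\notin V}$, define
\[
W_V(Y)=\int\prod_{x\in V}d\nu(\phi_x)\prod_{b\subset V}(1+u_b)\;\det\bigl[1+(\Phi(\delta)_V\oplus Y)\,C\bigr].
\]
This is a polynomial of degree at most $d$ in each $Y_y$. We claim that, whenever all $\|Y_y\|\le1$,
\begin{equation}
W_V(Y)\ne0,\qquad\Bigl|\frac{W_V(Y)}{W_{V\setminus x}(0,Y)}-1\Bigr|\le\frac12\quad\text{for }x\in V .
\label{ratio}
\end{equation}
We use induction on $|V|$, as is customary for polymer models. The case $V=\emptyset$ follows from (\ref{norms}).

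Expand the product over bonds, and resum all bonds outside the connected component of $x$. If that component has sites $\gamma$ and bonds $\Gamma$, then
\begin{equation}
W_V(Y)=\sum_{(\gamma,\Gamma)}\int\prod_{y\in\gamma}d\nu(\phi_y)\prod_{b\in\Gamma}u_b\;W_{V\setminus\gamma}\bigl(\Phi(\delta)_\gamma,Y\bigr).
\label{peel}
\end{equation}
Since $\|\Phi(\delta)\|=|\delta|$, the induction hypothesis shows that
\[
P(t)=W_{V\setminus\gamma}\bigl((t_y\Phi(\delta_y)/|\delta_y|)_{y\in\gamma},Y\bigr)
\]
has no zeros in the closed unit polydisc. We need its value at $t_y=|\delta_y|$.

For $\gamma=\{x\}$, factorization gives $|P(t)/P(0)-1|\le(1+|t|)^d-1$. By (\ref{moments}), this term of (\ref{peel}) differs from $W_{V\setminus x}(0,Y)$ by a relative error of at most $1/4$.

For larger $\gamma$, factorizing in one variable at a time gives $|P|\le2^{d|\gamma|}|P(0)|$ on the polydisc. The maximum principle for $t_y^{-d}P$ on $|t_y|\ge1$ extends this to
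\[
|P(t)|\le|P(0)|\prod_{y\in\gamma}(2+2|t_y|)^d
\]
for all $t$. Using (\ref{ratio}) for smaller sets, $|P(0)|\le2^{|\gamma|-1}|W_{V\setminus x}(0,Y)|$.

Each site belongs to at most eight bonds. A connected set of $\ell$ bonds containing $x$ has at most $\ell+1$ sites. There are at most $8^{2\ell}$ such sets, since each is traced by a walk of $2\ell$ steps starting at $x$. By (\ref{bond}), (\ref{eps}) and (\ref{moments}), the terms with $\Gamma\ne\emptyset$ add a relative error of at most $1/4$. This proves (\ref{ratio}).

Now $Z=\mathcal N^{|\Lambda|}\,c_M^{d|\Lambda|}\det(1-E)\,W_\Lambda$. Since $W_\emptyset(0)=1$, the factor $W_\Lambda$ is a product of $|\Lambda|$ ratios obeying (\ref{ratio}). Thus $F_\Lambda(z)=|\Lambda|^{-1}\ln Z$ is holomorphic and uniformly bounded for $|z|\le\rho$ and complex $(h,\theta)$ near $(h_0,\theta_0)$, uniformly for real $B$ near $B_0$.

For real parameters and $z\in[0,1]$, $Z$ is real by the last part of the proof of Theorem~1, and $F_\Lambda(0)$ is real. By continuity $F_\Lambda(1)$ is real, so $Z>0$ near $h_0$. Theorem~1 then gives $Z>0$ for all $h>0$.

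\smallskip\noindent\emph{Step 3: the volume limit and the dependence on $B$.} Write $F_\Lambda(z)=\sum_nF_{\Lambda,n}z^n$. Cauchy's estimate gives $|F_{\Lambda,n}|\le\text{const}\,\rho^{-n}$.

Represent the determinant as a Grassmann integral. At $z=0$ the weight is a product over sites and is invariant under local electromagnetic gauge transformations. The part of the action of order $z^k$ is a sum of gauge-invariant terms attached to lattice paths of at most $2k$ steps. Hence, for $n\ge1$, $|\Lambda|F_{\Lambda,n}$ is a finite sum of joint cumulants of such terms, of total order $n$. A cumulant vanishes unless its paths form a connected cluster, which has at most $2n$ steps in all.

This has two consequences. First, translating a cluster changes its links only by a gauge transformation. Every site farther than $2n$ from the spatial boundary therefore contributes equally, and $F_{\Lambda,n}$ converges as $L\to\infty$. Second, in a Landau gauge centered on the cluster, each link phase is an integer multiple of $eB/3$, of size at most $6n$. So $F_{\Lambda,n}$ is a trigonometric polynomial in $eB/3$ of degree at most $12n^2$.

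We now use the Bernstein--Videnskii inequality \cite{BE}. If a trigonometric polynomial of degree $m$ is bounded by one on an interval, its $k$th derivative is bounded by $C_km^k$ on any fixed interior subinterval. It gives
\[
|\partial_B^kF_{\Lambda,n}|\le C_k'\,n^{2k}\rho^{-n},
\]
which is summable in $n$. Hence there are a real interval $I$ around $h_0$ and a real box $Q$ around $(\theta_0,B_0)$ with the following properties. On $I\times Q$, $f_\Lambda=F_\Lambda(1)$ converges, and all its derivatives are bounded uniformly in $L$. At fixed $B$ it is also uniformly bounded and holomorphic in a fixed complex neighborhood of the $\theta$-box.

\smallskip\noindent\emph{Step 4: from large $h$ to all $h>0$.} For $(\theta,B)\in Q$, Theorem~1 extends $f_\Lambda$ to $\re h>0$ with $\re\partial_hf_\Lambda\ge0$. Both $f_\Lambda$ and $\partial_hf_\Lambda$ are uniformly bounded at $h_0$. By the Schwarz lemma, $f_\Lambda$ is bounded on compact subsets of the half-plane, uniformly in $L$ and on $Q$. By Vitali's theorem it converges for all $\re h>0$.

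Given $h_1>0$, take a disc that contains $I$ and $h_1$ and whose closure lies in the half-plane. By the two-constants theorem \cite{Ransford}, there is $\omega>0$ with the following property. Any holomorphic function bounded by $K$ on the disc, and by $K'\le K$ on $I$, is bounded by $K^{1-\omega}K'^{\,\omega}$ in a fixed neighborhood of $h_1$.

Multiply $f_\Lambda$ by a smooth function supported in the interior of $Q$ and equal to one near its center, and expand in a Fourier series on $Q$. The coefficient with wave vector $k$ is holomorphic in $h$ and uniformly bounded on the disc. On $I$ it is $O(|k|^{-j})$ for every $j$, by Step~3. Near $h_1$ it is therefore $O(|k|^{-\omega j})$ for every $j$, uniformly in $L$. So all derivatives of $f_\Lambda$ are uniformly bounded near $(h_1,\theta_0,B_0)$. By the Arzel\`a--Ascoli theorem they converge, and the limit is $C^\infty$.

Finally, fix $B$ and expand $f_\Lambda$ in products of Chebyshev polynomials in the components of $\theta$. On $I$ the coefficients decay exponentially, by Step~3. They therefore decay exponentially near $h_1$ too, with the rate multiplied by $\omega$. The series converges in a complex neighborhood of $(h_1,\theta_0)$, with bounds uniform in $L$. The limit is thus analytic. \hfill$\blacksquare$

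\medskip

Since $T$ enters only through $h$ and $\theta$, the entropy, the magnetization, the condensate and all their susceptibilities are smooth functions of $T$ and $B$. This remains true if the couplings or the Polyakov-loop background are prescribed as smooth functions of $T$ and $B$, as is often done to imitate inverse magnetic catalysis. Such a choice can move or sharpen the crossover, but it cannot produce a singularity. A first-order transition found at $h>0$, such as that of Ref.~\cite{FM}, must therefore come from the approximation used, or from a regularization that lacks the structure (\ref{Z})--(\ref{H}).

The scope of these results is set by their hypotheses. They concern two flavors, $h>0$, and a quartic meson potential with positive bare coupling. A real chemical potential violates (\ref{H}), so a first-order transition at high density is not excluded. Theorem~3 holds at fixed cutoff. Theorem~2 applies to any continuum limit that exists, but we do not construct one.

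There is also no conflict with lattice QCD. Theorem~1 holds in every fixed gluon field, but an average of zero-free functions over gluon fields can have zeros. An effective theory of the first-order transition seen at $eB=9$~GeV$^2$ must therefore contain something that the LSM$_q$ lacks. A fluctuating Polyakov loop, as in the deconfinement argument of Ref.~\cite{CY}, is the natural candidate.

\end{document}
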